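\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathfrak H}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\Hel}{d_{\rm Hel}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[A CLT at many times for the stochastic wave equation]{A central limit theorem at a growing number of times for the stochastic wave equation with fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the wave equation on the line with a multiplicative Gaussian noise, white in time and fractional in space with index $H\in[1/2,1)$. We prove that the integrals of the solution over $[-R,R]$ at $n$ arbitrary times are jointly within total variation distance $C\sqrt n\,R^{H-1}$ of a Gaussian vector, and that this bound is sharp in both $n$ and $R$. For $H>1/2$ we assume a non-degeneracy condition, which is automatic for $n=1$ and cannot be dropped in general. The constant does not depend on the Lipschitz constant of the coefficient. This leads to central limit theorems for merely continuous coefficients and for long times.
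\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the stochastic wave equation
\begin{equation}\label{swe}
\frac{\partial^2u}{\partial t^2}=\frac{\partial^2u}{\partial x^2}+\sigma(u)\frac{\partial^2W}{\partial t\partial x},\qquad u(0,\cdot)=1,\quad \frac{\partial u}{\partial t}(0,\cdot)=0,
\end{equation}
on $\R_+\times\R$. The Gaussian field $W$ is Brownian in time and fractional Brownian in space, with Hurst index $H\in[1/2,1)$. Unless stated otherwise, $\sigma$ is Lipschitz and $\sigma(1)\ne0$. There is a unique mild solution \cite{Da}, given by
\begin{equation}\label{mild}
u(t,x)=1+\frac12\int_{\mathcal C(t,x)}\sigma(u(s,y))\,W(ds,dy),
\end{equation}
where $\mathcal C(t,x)=\{(s,y):s\ge0,\ |x-y|\le t-s\}$. Put
\[
G_R(t)=\int_{-R}^R\big(u(t,x)-1\big)dx,\qquad \eta(s)=\E[\sigma(u(s,0))].
\]
The main theorem of Delgado-Vences, Nualart and Zheng \cite{DNZ} states that, for a fixed $t>0$ and a standard normal variable $Z$,
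\begin{equation}\label{old}
\TV\Big(G_R(t)\big/\sqrt{{\rm Var}\,G_R(t)},\,Z\Big)\le C_{t,H,\sigma}R^{H-1}.
\end{equation}
They also show, without a rate, that $R^{-H}G_R$ converges weakly in $C([0,T])$ to
\[
\mathcal G(t)=\int_0^t(t-s)\varsigma(s)\,dB_s,\qquad
\varsigma(s)=\begin{cases}\big(2\,\E[\sigma^2(u(s,0))]\big)^{1/2}&\text{if }H=1/2,\\ 2^H\eta(s)&\text{if }H>1/2,\end{cases}
\]
where $B$ is a Brownian motion.

We ask how much of the path of $G_R$ is close to Gaussian in total variation, and whether the regularity of $\sigma$ plays any role. Changing the signs of $\sigma$ and $W$ if necessary, we take $\sigma(1)>0$. We then fix $K,\kappa>0$ such that
\begin{equation}\label{A}
|\sigma(z)|\le K(1+|z|)\ \text{ for all }z,\qquad \sigma(z)\ge\kappa\ \text{ for }|z-1|\le\kappa .
\end{equation}
Given $0=t_0<t_1<\dots<t_n\le T$, let $\mathbf G_R=(G_R(t_1),\dots,G_R(t_n))$, and let $\mathbf Z_R$ be a centered Gaussian vector with the same covariance. We write $\Hel$ for the Hellinger distance, which dominates $\TV$ (see Section \ref{s:hel}).

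\begin{theorem}\label{main}
If $H>1/2$, assume that for some $\nu>0$,
\begin{equation}\label{N}
\int_{t_{k-1}}^{t_k}\eta^2(s)\,ds\ge\nu\,(t_k-t_{k-1}),\qquad k=1,\dots,n.
\end{equation}
If $H=1/2$, no such assumption is made. Then, for all $R>0$,
\begin{equation}\label{new}
\TV(\mathbf G_R,\mathbf Z_R)\le\Hel(\mathbf G_R,\mathbf Z_R)\le C\sqrt n\,R^{H-1},
\end{equation}
and
\begin{equation}\label{new2}
\Hel\big(R^{-H}\mathbf G_R,(\mathcal G(t_k))_{1\le k\le n}\big)\le C\sqrt n\,\big(R^{H-1}+\1_{\{H>1/2\}}R^{1-2H}\big).
\end{equation}
The constant $C$ depends only on $H,T,K,\kappa$ and, if $H>1/2$, on $\nu$.
\end{theorem}

Condition \eqref{N} holds, with $\nu$ depending only on $H,T,K,\kappa$, if $n=1$ or if $\sigma\ge0$ (Lemma \ref{nondeg}). By Jensen's inequality it also holds if $\sigma$ is convex, for instance if $\sigma(z)=z$. So the case $n=1$ contains \eqref{old}, in a stronger distance and with a constant that does not involve the Lipschitz constant of $\sigma$.

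The second theorem shows that the bound \eqref{new} cannot be improved and that \eqref{N} cannot be omitted.

\begin{theorem}\label{sharp}
Let $t_k=kT/n$.
\begin{itemize}
\item[(i)] Let $H\in[1/2,1)$ and $T>0$, and let $\sigma$ be Lipschitz and $C^1$ with $\sigma(1)\sigma'(1)\ne0$. There are $c,n_0,R_0>0$ such that
\[
\TV(\mathbf G_R,\mathbf Z_R)\ge c\min\big(1,\sqrt n\,R^{H-1}\big)\qquad\text{for all }n\ge n_0,\ R\ge R_0 .
\]
\item[(ii)] Let $H>1/2$ and $\sigma(z)=2z-|z|$. There are $T>0$ and integers $n=n_R=o(R^{2-2H})$ such that $\liminf_{R\to\infty}\TV(\mathbf G_R,\mathbf Z_R)>0$.
\end{itemize}
\end{theorem}

For example, if $\sigma(z)=z$, the central limit theorem holds in total variation at $n_R$ equally spaced times \emph{if and only if} $n_R=o(R^{2-2H})$. In particular, the functional limit theorem of \cite{DNZ} fails in total variation.

The form of the constant in Theorem \ref{main} has two further consequences.

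\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] If $\kappa\le\sigma\le K$, then $\TV(\mathbf G_R,\mathbf Z_R)\le C\sqrt n\,(t_n/R)^{1-H}$ for all $0<t_1<\dots<t_n<\infty$ and $R>0$, where $C$ depends only on $H$ and $K/\kappa$.
\item[(ii)] Let $\sigma$ be merely continuous, with at most linear growth and $\sigma(1)\ne0$. Then \eqref{mild} has a probabilistically weak solution for which Theorem \ref{main}, and hence \eqref{old}, holds.
\end{itemize}
\end{corollary}

The solutions in (ii) are limits of solutions with Lipschitz coefficients. We make no claim about uniqueness.

\medskip
The proof of \eqref{old} uses the Malliavin--Stein method, following the work of Huang, Nualart and Viitasaari \cite{HNV} on the heat equation. The result has since been extended to other dimensions and covariances \cite{BNZ,NZ,Eb}, to $\sigma(z)=z$ with $H\in(1/4,1/2)$ \cite{BHWXY}, and to equations with a drift \cite{BS}. Sun and Hu \cite{SH} prove convergence of densities. For white noise, Li and Milesis \cite{LM} use the finite speed of propagation to bound the Kolmogorov distance for measurable observables of $u$. These rates concern one fixed time and Lipschitz coefficients. For heat equations, a rate in the functional limit theorem is obtained in \cite{VZ}, a matching lower bound at one time in \cite{WY}, growing times are treated in \cite{KY}, and certain H\"older coefficients in \cite{MP}. We know of no earlier total variation bound for a growing number of times.

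The threshold $R^{2-2H}$ has a simple explanation. Up to boundary terms, the derivative of $G_R$ is a martingale whose bracket has relative fluctuations of order $R^{H-1}$, and $n$ observations determine this bracket with precision $n^{-1/2}$. A similar effect governs the coordinates of a random point on a sphere \cite{DF}.

To prove Theorem \ref{main}, we estimate the conditional law of one time step in Hellinger distance. The squared errors are then added by an inequality of the type found by Kabanov, Liptser and Shiryaev \cite{KLS}. We never differentiate the solution in this proof. Instead we extract from the noise independent Gaussian variables with disjoint domains of influence, so that a conditional characteristic function factorizes, in the spirit of G\"otze and Hipp \cite{GH}. The long memory of the remaining noise is handled by the Gaussian H\"older inequality of Chen, Dafnis and Paouris \cite{CDP}.

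Section 2 collects the tools. Section 3 proves Theorem \ref{main} and Corollary \ref{cor}, except for a lemma on high frequencies which is left to the Appendix. Section 4 proves Theorem \ref{sharp}.

Throughout, $\eps=R^{H-1}$, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and $\overline F=F-\E F$. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm. Outside Section 4, the positive constants $c,C$ depend only on $H,T,K,\kappa,\nu$ and on the moment exponent in use.

\section{Preliminaries}

Let $\mathcal K$ be the identity if $H=1/2$, and convolution with $H(2H-1)|y|^{2H-2}$ if $H>1/2$. The noise is an isonormal process over $\HH=L^2(\R_+;\HH_0)$, where
\[
\|\phi\|^2_{\HH_0}=\int\phi\,\mathcal K\phi\,dy=c_H\int|\hat\phi(\xi)|^2|\xi|^{1-2H}d\xi .
\]
One has $\|\1_A\|_{\HH_0}\le C|A|^H$ for Borel sets, and $\|\1_A\|_{\HH_0}=|A|^H$ for intervals. Let $(\F_t)$ be the filtration of $W$, and write $W(\Psi)$ for the It\^o--Walsh integral of a predictable field $\Psi$. The Burkholder and Minkowski inequalities give, for $p\ge2$,
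\begin{equation}\label{bdg}
\|W(\Psi)\|_p\le C\ell^H\|b\|_{L^2(\R_+)}\quad\text{if }\ \|\Psi(s,y)\|_p\le b(s)\1_{A_s}(y)\ \text{ with }|A_s|\le\ell .
\end{equation}
Put $X=\sigma(u)$ and $X_s=X(s,\cdot)$. From \eqref{A}, \eqref{bdg} and Gronwall's lemma we get, for times in $[0,T]$,
\begin{equation}\label{mom}
\begin{gathered}
\|X(s,y)\|_p\le C,\qquad \|u(s,y)-1\|_p\le Cs^{H+1/2},\\
\|u(s,y)-u(s',y')\|_p\le C(|s-s'|+|y-y'|)^H.
\end{gathered}
\end{equation}
By Kolmogorov's criterion, $u$ is continuous, and for every $p$ and every rectangle $S\subset[0,T]\times\R$ with sides at most $w\le1$,
\begin{equation}\label{osc}
P({\rm osc}_S\,u>\kappa/4)\le C_pw^p .
\end{equation}

Let $\mathcal W(A)$ be the completed $\sigma$-field generated by the variables $W(\phi)$, with $\phi$ bounded, compactly supported and zero outside $A$. Picard iteration shows that $u$ is stationary in space and that $u(t,x)$ is $\mathcal W(\mathcal C(t,x))$-measurable. Hence, for deterministic $\phi$ vanishing outside $A$, the integral $W(\phi X)$ depends only on the noise in $\bigcup_{(s,y)\in A}\mathcal C(s,y)$. The proof of Theorem \ref{main} makes no other use of the Lipschitz property.

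\subsection{Local functionals of the noise}
We use the following case of \cite[Theorem 1(i)]{CDP}. Let $N_1,\dots,N_m$ be jointly Gaussian centered vectors, and let $p\ge1$ be such that ${\rm Var}(\sum\alpha_j\cdot N_j)\le p\sum{\rm Var}(\alpha_j\cdot N_j)$ for all vectors $\alpha_j$. Then $\E\prod f_j(N_j)\le\prod\|f_j(N_j)\|_p$ for all measurable $f_j\ge0$. By martingale convergence, this extends to bounded functions of infinite Gaussian families.

\begin{lemma}\label{holder}
Let $W'$ be a centered Gaussian process, linear in $\phi\in\HH$, with $\frac12\|\phi\|_\HH^2\le\E W'(\phi)^2\le\|\phi\|^2_\HH$. Let $J_1,\dots,J_m$ be intervals of length at most $L$, at mutual distances at least $L$. If $F_j\ge0$ is a bounded function of the restriction of $W'$ to $\R_+\times J_j$, then
\[
\E\prod_jF_j\le\prod_j\|F_j\|_{p_m},\qquad p_m=C_Hm^{2H-1}\ge1 .
\]
\end{lemma}

\begin{proof}
It suffices to prove $\|\sum\phi_j\|^2_{\HH_0}\le Cm^{2H-1}\sum\|\phi_j\|_{\HH_0}^2$ for $\phi_j$ supported in $J_j$. This is clear for $H=1/2$. For $H>1/2$, scale to $L=1$ and number the intervals from left to right. Let $\chi_j$ be smooth cutoffs with uniformly bounded derivatives, equal to $1$ on $J_j$ and supported within distance $1/4$ of it. For $i\ne j$, the kernel $k(y,y')=\chi_i(y)\chi_j(y')|y-y'|^{2H-2}$ satisfies $\|k\|_{L^2}+\|\nabla k\|_{L^2}\le C|i-j|^{2H-2}$. Since $|\xi\xi'|^{2H-1}\le1+\xi^2+\xi'^2$, Plancherel's formula and the Cauchy--Schwarz inequality give
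\[
|\langle\phi_i,\phi_j\rangle_{\HH_0}|\le C|i-j|^{2H-2}\|\phi_i\|_{\HH_0}\|\phi_j\|_{\HH_0}
\]
(compare \cite{NS}). We conclude with $\sum_{d\le m}d^{2H-2}\le Cm^{2H-1}$.
\end{proof}

\begin{lemma}\label{sum}
Let $F(y)$ be a measurable field such that each $F(y)$ is $\mathcal W(\R_+\times[y-L,y+L])$-measurable. For every bounded interval $J$ and $p\ge2$,
\[
\Big\|\int_J\overline{F(y)}\,dy\Big\|_p\le CL^{1-H}|J|^H\sup_y\|F(y)\|_{2p}.
\]
\end{lemma}

\begin{proof}
We may assume that $|J|\ge L$ and that the supremum is $1$. Cut $J$ into consecutive pieces of length $L$, the last one possibly shorter, and group them by their index modulo $6$. It is then enough to prove $\|S\|_p\le Cm^H$ for $S=\sum_{j\le m}\overline{F_j}$, where $\|F_j\|_{2p}\le1$ and the $F_j$ are localized as in Lemma \ref{holder}.

Suppose first that $|F_j|\le b$. Lemma \ref{holder} gives $\E e^{zS}\le\prod_j(\E e^{p_mz\overline{F_j}})^{1/p_m}$ for real $z$. Expanding at $z=0$ yields $\E S^2\le p_m\sum\E F_j^2$, and Hoeffding's lemma yields $\|S\|_{2p}\le Cbm^H$.

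In general, write $S=\sum_{l\ge0}S_l$, where $S_l$ is formed from the variables $F_j\1_{\{2^l\le1+|F_j|<2^{l+1}\}}$. Then $\|S_l\|_2\le Cm^H2^{-l(p-1)}$ and $\|S_l\|_{2p}\le Cm^H2^l$. By H\"older's inequality, $\|S_l\|_p\le Cm^H2^{-l/(p-1)}$, and we sum over $l$.
\end{proof}

\begin{lemma}\label{bracket}
Let $R\ge1$, $s\le T$, $p\ge2$ and $|\phi|,|\psi|\le\1_{[-2R,2R]}$. Then
\[
\big\|\overline{\langle\phi X_s,\psi X_s\rangle_{\HH_0}}\big\|_p\le CR^{3H-1}.
\]
If $H>1/2$, then $\Gamma=\langle\phi\overline{X_s},\psi\overline{X_s}\rangle_{\HH_0}$ satisfies $|\E\Gamma|\le C(R+R^{3H-1})$ and $\|\overline\Gamma\|_p=o(R^{3H-1})$, uniformly in $s,\phi,\psi$.
\end{lemma}

\begin{proof}
For $H=1/2$, apply Lemma \ref{sum} to $\phi\psi X_s^2$. Let $H>1/2$ and write $X_s=\eta(s)+\overline{X_s}$. The terms linear in $\overline{X_s}$ are $O(R^{3H-1})$ by Lemma \ref{sum}, because $|\mathcal K\phi|+|\mathcal K\psi|\le CR^{2H-1}$. It remains to treat $\Gamma$. The identity $|y|^{2H-2}=c\int_0^\infty\ell^{2H-4}(\ell-|y|)_+d\ell$ gives
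\[
\Gamma=c\int_0^\infty\ell^{2H-4}\int_{-2R-\ell}^{2R}F_\ell(z)\,dz\,d\ell,\qquad F_\ell(z)=\Big(\int_z^{z+\ell}\phi\overline{X_s}\Big)\Big(\int_z^{z+\ell}\psi\overline{X_s}\Big).
\]
By Lemma \ref{sum}, $\|F_\ell(z)\|_{2p}\le Ca_\ell^2$ with $a_\ell=\min(\ell,\ell^H,R^H)$. Therefore
\[
|\E\Gamma|\le C\int_0^\infty\ell^{2H-4}(R+\ell)a_\ell^2\,d\ell\le C(R+R^{3H-1}).
\]
A second application of Lemma \ref{sum}, now with $L=\ell+T$, gives
\begin{align*}
\|\overline\Gamma\|_p&\le C\int_0^\infty\ell^{2H-4}(1+\ell)^{1-H}(R+\ell)^Ha_\ell^2\,d\ell\\
&\le C\Big(R^H+R^H\int_1^R\ell^{3H-3}d\ell+R^{4H-2}\Big)=o(R^{3H-1}).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{nondeg}
There are $c,\ell_0\in(0,1)$, depending only on $H,T,K,\kappa$, with the following property. For $s,s'\in[0,T]$, the variable $U=\1_{\{|u(s',y')-1|\le\kappa/2\}}$ satisfies
\[
\E U\ge c,\qquad \E[UX(s,y)]\ge c\quad\text{if }|s-s'|\vee|y-y'|\le\ell_0 .
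\]
In particular, $\E X^2(s,y)\ge c\kappa^2$; $\eta(s)\ge c\kappa$ if $\sigma\ge0$; and $\eta(s)\ge c$ for $s\le\ell_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{sum}, we can fix $L$ so that the average of $u(s',\cdot)-1$ over $[0,L]$ lies in $[-\kappa/4,\kappa/4]$ with probability at least $3/4$. By continuity, this average is attained at some point. By \eqref{osc}, we can divide $[0,L]$ into a fixed number $N$ of equal intervals so that, with probability at least $3/4$, the oscillation of $u(s',\cdot)$ on each is at most $\kappa/4$. So, with probability at least $1/2$, one of the $N+1$ endpoints satisfies $|u(s',\cdot)-1|\le\kappa/2$. Stationarity gives $\E U\ge1/(2N+2)$. The second bound follows, for small $\ell_0$, from \eqref{mom} and
\[
UX(s,y)\ge\kappa U-(\kappa+|X(s,y)|)\1_{\{|u(s,y)-u(s',y')|>\kappa/2\}}.
\]
For the very last claim take $s'=0$, so that $U=1$.
\end{proof}

\subsection{The Hellinger distance}\label{s:hel}
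For probability laws, set
\[
\TV(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|,\qquad\Hel^2(\mu,\mu')=\int\big(\sqrt{d\mu}-\sqrt{d\mu'}\big)^2 .
\]
Then $\TV\le\Hel\le\sqrt2$, the function $\Hel^2$ is convex, and measurable maps do not increase either distance. In every dimension, with an absolute constant $C$,
\begin{equation}\label{gauss}
\Hel\big(\mathcal N(b,\Sigma),\mathcal N(0,{\rm Id})\big)\le|b|+C|\Sigma-{\rm Id}|.
\end{equation}
Indeed, $\Hel^2$ is subadditive on products, so diagonalizing $\Sigma$ reduces this to dimension one.

The next lemma is a discrete-time bound of the kind proved in \cite{KLS}. We include a short proof.

\begin{lemma}\label{chain}
Let $\xi_1,\dots,\xi_n$ be random vectors adapted to a filtration $(\mathcal A_k)$, let $\mu_k$ be the law of $\xi_k$ given $\mathcal A_{k-1}$, and let $\gamma$ be a probability law. Then, with an absolute constant $C$,
\[
\Hel^2\big({\rm Law}(\xi_1,\dots,\xi_n),\gamma^{\otimes n}\big)\le C\sum_k\E\,\Hel^2(\mu_k,\gamma).
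\]
\end{lemma}

\begin{proof}
By convexity we may take the natural filtration. Put $h_k=\frac12\Hel^2(\mu_k,\gamma)$ and $r_k=\sqrt{d\gamma/d\mu_k}\,(\xi_k)$, where only the absolutely continuous part of $\gamma$ is used. Then $\E[r_k-1|\mathcal A_{k-1}]=-h_k$ and $\E[(r_k-1)^2|\mathcal A_{k-1}]\le2h_k$. The quantity to be bounded equals $2-2\E[r_1\cdots r_n]$.

Choose $F\in C_c^\infty(0,\infty)$ with $0\le F(x)\le x$ and $F(1)=1$. Using Taylor's formula for $|y-1|\le1/2$ and boundedness otherwise, we find
\[
F(xy)\ge F(x)+xF'(x)(y-1)-C(y-1)^2,\qquad x,y\ge0 .
\]
Hence $\E F(r_1\cdots r_k)\ge\E F(r_1\cdots r_{k-1})-C\E h_k$. It follows that $\E[r_1\cdots r_n]\ge1-C\sum\E h_k$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Since $\Hel\le\sqrt2$, we may assume that $R$ exceeds any given constant. For $v\ge0$ put
\[
\varphi_v(y)=\frac12\int_{y-v}^{y+v}\1_{[-R,R]}(x)\,dx,\qquad
\dot\varphi_v(y)=\frac12\big(\1_{[-R,R]}(y+v)+\1_{[-R,R]}(y-v)\big),
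\]
so that $\dot\varphi_v=\partial_v\varphi_v$. By the stochastic Fubini theorem,
\[
G_R(t)=\int_0^t\int_\R\varphi_{t-s}(y)X(s,y)\,W(ds,dy).
\]
We define $\dot G_R(t)$ by the same formula with $\dot\varphi$ in place of $\varphi$.

\subsection{One time step}
Fix $I=[r,t]\subset[0,T]$, of length $h>0$. If $H>1/2$, assume $\int_I\eta^2\ge\nu h$. All constants below are independent of $I$. Consider the $\R^2$-valued functions
\[
\Phi^\circ(s,y)=R^{-H}\1_I(s)\big(h^{-3/2}\varphi_{t-s}(y),\,h^{-1/2}\dot\varphi_{t-s}(y)\big),\qquad e(s)=h^{-1/2}\1_I(s)\Big(\frac{t-s}h,\,1\Big).
\]
We have $|\Phi^\circ|\le2R^{-H}h^{-1/2}$, and $\Phi^\circ(s,y)=R^{-H}e(s)\1_{[-R,R]}(y)$ unless $||y|-R|\le h$. Let $\Sigma$ be the covariance matrix of $W(\Phi^\circ X)$. By \eqref{bdg}, the region $||y|-R|\le h$ contributes $O(R^{-H})=O(\eps)$ to this integral in $L^2(\Omega)$. So Lemma \ref{bracket} gives
\begin{equation}\label{Sigma}
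|\Sigma-\Sigma^\infty|\le C\big(\eps+\1_{\{H>1/2\}}R^{1-2H}\big),\qquad \Sigma^\infty=\int_I\varsigma^2\,ee^{\top}ds .
\end{equation}
The function $\varsigma$ is bounded, and $\int_I\varsigma^2\ge ch$ by assumption or by Lemma \ref{nondeg}. For a unit vector $\lambda$ and $\alpha<1/2$, the subset of $I$ where $|\lambda\cdot e|\le\alpha h^{-1/2}$ has measure at most $8\alpha h$. Taking $\alpha$ small, we see that $\Sigma^\infty$, and therefore $\Sigma$, lies between $c\,{\rm Id}$ and $C\,{\rm Id}$.

Set $\Phi=\Sigma^{-1/2}\Phi^\circ$ and $Y=W(\Phi X)$. Write $\E_r=\E[\,\cdot\,|\F_r]$. Let $\mu$ be the law of $Y$ given $\F_r$, and let $\gamma$ denote both the standard Gaussian law on $\R^2$ and its density.

\begin{proposition}\label{step}
We have $\E\,\Hel^2(\mu,\gamma)\le C\eps^2$.
\end{proposition}

We need some notation and three lemmas. The martingale $M_s=W(\1_{[r,s]}\Phi X)$ has bracket $\int_r^sq$, where $q_{ij}(s)=\langle\Phi_i(s,\cdot)X_s,\Phi_j(s,\cdot)X_s\rangle_{\HH_0}$. By construction and by Lemma \ref{bracket},
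\begin{equation}\label{q}
\int_I\E q(s)\,ds={\rm Id},\qquad \big\|\overline{q(s)}\big\|_p\le C\eps/h .
\end{equation}
Fix $\lambda\in\R^2\setminus\{0\}$. For $|y|<R-T$ we have $\lambda\cdot\Phi(s,y)=R^{-H}f(s)$, where $f=\Sigma^{-1/2}\lambda\cdot e$ is affine on $I$. For $0<\delta\le h$,
\begin{equation}\label{f}
c|\lambda|(\delta/h)^{3/2}\le\|f\|_{L^2(t-\delta,t)}\le C|\lambda|,\qquad \|f\varsigma\|_{L^2(I)}\ge c|\lambda| .
\end{equation}
For $\ell>0$ put
\[
\delta=h\wedge\ell,\qquad\theta=\theta(\ell)=(\ell/R)^H\|f\|_{L^2(t-\delta,t)}.
\]
The function $\theta$ increases continuously from $0$ to $\infty$.

Take points $y_1,\dots,y_m$ at mutual distances at least $12\ell$, such that the boxes $B_j=[t-\delta,t]\times[y_j-2\ell,y_j+2\ell]$ lie in $\{|y|<R-T\}$. Fix $\psi\in C_c^\infty(-1,1)$ with $\psi\ge0$ and $\int\psi=1$. For a unit vector $g$ of $L^2(t-\delta,t)$, define
\[
k_j(s,y)=c_0\,\ell^{H-1}g(s)\,\psi\big((y-y_j)/\ell\big).
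\]
If $\sum\alpha_j^2=1$ and $k=\sum\alpha_j\psi((\cdot-y_j)/\ell)$, then, the supports being disjoint,
\[
\int|\hat k(\xi)|^2|\xi|^{2H-1}d\xi\le\ell^{1-2H}\int|\hat k(\xi)|^2(1+\ell^2\xi^2)\,d\xi\le C\ell^{2-2H}.
\]
By the Cauchy--Schwarz inequality, we can therefore fix $c_0>0$, depending only on $H$ and $\psi$, so that $\sum_j(\iint\phi k_j)^2\le\frac12\|\phi\|_\HH^2$ for all $\phi$. On an extension of the probability space we may then write
\begin{equation}\label{split}
W(\phi)=W'(\phi)+\sum_jZ_j\iint\phi\,k_j\,ds\,dy ,
\end{equation}
where $W'$ is as in Lemma \ref{holder}, and the $Z_j$ are independent standard normal variables, independent of $W'$. The two noises agree outside the supports of the $k_j$. The parts of $W'$ before and after time $t-\delta$ are independent.

Let $\Theta_j=R^{-H}W(f\1_{B_j}X)$ and $\rho_j=|\E[e^{i\Theta_j}|W']|$. For $s\le t$, the cone $\mathcal C(s,y)$ meets the support of $k_j$ only if $(s,y)\in B_j$. So $\lambda\cdot Y-\sum\Theta_j$ is a function of $W'$, and $\Theta_j$ is a function of $(W',Z_j)$. Hence
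\begin{equation}\label{factor}
\big|\E[e^{i\lambda\cdot Y}|W']\big|=\prod_j\rho_j .
\end{equation}
Moreover, $\rho_j$ depends only on the restriction of $W'$ to $\bigcup_{(s,y)\in B_j}\mathcal C(s,y)$.

\begin{lemma}\label{box}
There are $c,\theta_0>0$ with the following property. Suppose that $\theta\le\theta_0$ and that either {\rm(a)} $H>1/2$ and $\ell\ge h$, or {\rm(b)} $\ell\le\ell_0$. Then, for a suitable $g$, we have $\E\rho_j^2\le1-c\theta^2$ for all $j$.
\end{lemma}

\begin{proof}
Let $\Theta_j'$ be a conditionally independent copy of $\Theta_j$ given $W'$. We have $1-\cos x\ge x^2/2-x^4/24$, and $\|\Theta_j\|_4\le C\theta$ by \eqref{bdg}. So, for every $\F_{t-\delta}$-measurable $U$ with $|U|\le1$,
\begin{equation}\label{cos}
\begin{split}
1-\E\rho_j^2=\E[1-\cos(\Theta_j-\Theta_j')]&\ge\E\,{\rm Var}(\Theta_j|W')-C\theta^4\\
&\ge\big(\E[U\Theta_jZ_j]\big)^2-C\theta^4 .
\end{split}
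\end{equation}
By \eqref{split}, $\E[Z_j|W]$ is the Wiener integral of the element of $\HH$ representing $\phi\mapsto\iint\phi k_j$. The It\^o isometry therefore gives
\begin{equation}\label{cov}
\E[U\Theta_jZ_j]=R^{-H}\iint f(s)k_j(s,y)\,\E[UX(s,y)]\,ds\,dy .
\end{equation}
In case (a), take $U=1$ and $g$ a positive multiple of $f\eta$. Then \eqref{cov} equals $c_0(\ell/R)^H\|f\eta\|_{L^2(I)}$, which is at least $c\theta$ by \eqref{f}. In case (b), take $g$ a positive multiple of $f$, and $U$ as in Lemma \ref{nondeg} with $(s',y')=(t-\delta,y_j)$. Again \eqref{cov} is at least $c\theta$. Now choose $\theta_0$ small.
\end{proof}

Put $\beta=(2-2H)/H\in(0,2]$ and $\hat\mu(\lambda)=\E_re^{i\lambda\cdot Y}$.

\begin{lemma}\label{fourier}
The norm $\|\hat\mu(\lambda)-e^{-|\lambda|^2/2}\|_2$ is at most $C\eps\exp(-c|\lambda|^\beta)$ for $|\lambda|\le R^H$, and at most $C\exp(-cR^{2-2H})$ for $|\lambda|\ge R^H$.
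\end{lemma}

\begin{proof}
{\it Step 1:} Let $J\subset[-R/2,R/2]$ be an interval of length $R/4$, and let $V$ be $\mathcal W(\R_+\times J^c)$-measurable. We claim that
\begin{equation}\label{decay}
\big\|\E_r[Ve^{i\lambda\cdot Y}]\big\|_2\le C\|V\|_4\exp\big(-c(|\lambda|\wedge R^H)^\beta\big).
\end{equation}
Given $\ell$, put $L=4\ell+2T$. Place $m\ge cR/L-1$ points $y_j$ with spacing $3L$, so that the intervals $[y_j-L/2,y_j+L/2]$ lie in $J$. Then $V$ is a function of $W'$, and $\F_r\subset\sigma(W')$. By \eqref{factor} and $\rho_j\le1$, the left side of \eqref{decay} is at most $\|V\|_4(\E\prod\rho_j^2)^{1/4}$. Whenever Lemma \ref{box} applies, Lemma \ref{holder} gives
\begin{equation}\label{prod}
\E\prod_j\rho_j^2\le(1-c\theta^2)^{m/p_m}\le\exp(-c\theta^2m^{2-2H}).
\end{equation}

Suppose that $H>1/2$ and $|\lambda|\le c_1R^H$. Choose $\ell$ so that $(\ell/R)^H\|f\|_{L^2(I)}=\theta_0$. Then $\ell$ is comparable to $R|\lambda|^{-1/H}$, and $\ell\ge T$ if $c_1$ is small. So case (a) applies with $\theta=\theta_0$ and $m\ge c|\lambda|^{1/H}-1$, which gives \eqref{decay}.

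In all other cases, take the largest $\ell\le\ell_0$ with $\theta(\ell)\le\theta_0$. Then case (b) applies, $m\ge cR$, and $\theta\ge c\min(1,|\lambda|R^{-H})$ by \eqref{f}. The exponent in \eqref{prod} is thus at least $cR^{2-2H}$ if $H>1/2$, and at least $c\min(R,|\lambda|^2)$ if $H=1/2$. This proves \eqref{decay}. The choice $V=1$ gives the second assertion of the lemma.

\medskip\noindent
{\it Step 2:} Let $|\lambda|\le R^H$ and $\Delta=\langle\lambda\cdot M\rangle_t-|\lambda|^2$. Let $\tau$ be the first time at which the bracket reaches $|\lambda|^2+1$, or $t$ if there is none. The stopped exponential martingale is bounded, so
\[
e^{-|\lambda|^2/2}=\E_r\exp\big(i\lambda\cdot M_\tau+\tfrac12(\Delta\wedge1)\big).
\]
Considering separately $\Delta<1$, where $\tau=t$, and $\Delta\ge1$, we obtain
\[
\big|e^{-|\lambda|^2/2}-\hat\mu(\lambda)-\tfrac12\E_r[\Delta e^{i\lambda\cdot Y}]\big|\le4\,\E_r\Delta^2 .
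\]
Cut the line at $\pm R/6$ into three intervals $A_1,A_2,A_3$. Then $\Delta$ is the sum of the nine variables obtained by centering
\[
\int_I\big\langle\1_{A_i}\lambda\cdot\Phi(s,\cdot)X_s,\ \1_{A_j}\lambda\cdot\Phi(s,\cdot)X_s\big\rangle_{\HH_0}ds .
\]
Each has $L^4$ norm at most $C\eps|\lambda|^2$, by Lemma \ref{bracket}. Each omits one of the three intervals, so it is an admissible $V$ in Step 1. Hence the norm $x$ that we wish to bound satisfies
\[
x\le C\eps|\lambda|^2e^{-c|\lambda|^\beta}+C\eps^2|\lambda|^4 .
\]
Step 1 with $V=1$ also gives $x\le Ce^{-c|\lambda|^\beta}$. Since $x\le a+b$ and $x\le d$ together imply $x\le a+\sqrt{bd}$, the lemma follows.
\end{proof}

Fix a real Schwartz function $\Pi$ on $\R^2$ whose Fourier transform equals $1$ for $|\lambda|\le1$ and $0$ for $|\lambda|\ge2$. Put $\Pi_\Lambda(x)=\Lambda^2\Pi(\Lambda x)$ and $\Lambda_0=R^{16}$, and let $\|\cdot\|_{\rm var}$ be the variation norm of signed measures. The following lemma is proved in the Appendix.

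\begin{lemma}\label{high}
We have $\E\|\mu-\mu*\Pi_{\Lambda_0}\|_{\rm var}\le C\eps^2$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{step}]
Let $d_\Lambda=(\mu-\gamma)*\Pi_\Lambda$ and $\mathcal B=\{x:|x|^2\le6\log(1/\eps)\}$. For $a\ge0$, $b>0$ and real $d$, comparing both $a$ and $b$ with $(b+d)_+$ shows that $(\sqrt a-\sqrt b)^2\le2|a-b-d|+2d^2/b$. Therefore
\begin{equation}\label{helsplit}
\Hel^2(\mu,\gamma)\le2\|\mu-\gamma-d_{\Lambda_0}\|_{\rm var}+2\int_{\mathcal B}\frac{d_{\Lambda_0}^2}{\gamma}\,dx+\mu(\mathcal B^c)+\gamma(\mathcal B^c).
\end{equation}
The first term has mean $O(\eps^2)$, by Lemma \ref{high} and $\|\gamma-\gamma*\Pi_{\Lambda_0}\|_{\rm var}\le C/\Lambda_0$. The last term equals $\eps^3$.

\medskip\noindent
{\it Step 1: Tails.} Let $N_s$ be a centered Gaussian vector with covariance $\int_s^t\E q$, independent of $W$. Let $\Omega_0=\{\int_I|\overline{q(s)}|\,ds\le1/10\}$. By \eqref{q}, $P(\Omega_0^c)\le C_p\eps^p$ for every $p$. The exponential supermartingale of $z\cdot M$ gives
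\begin{equation}\label{exp}
\E_r\big[\1_{\Omega_0}e^{z\cdot(M_s+N_s)}\big]\le e^{0.55|z|^2},\qquad z\in\R^2,\ s\in I .
\end{equation}
Take $s=t$ and integrate in $z$ against $\mathcal N(0,\frac23{\rm Id})$. This gives $\E[\1_{\Omega_0}e^{|Y|^2/3}]\le C$, and hence $\E\mu(\mathcal B^c)\le C\eps^2$. Taking $z=x$ in \eqref{exp} gives
\begin{equation}\label{ball}
P\big(\Omega_0\cap\{|M_s+N_s-x|\le1\}\,\big|\,\F_r\big)\le Ce^{-0.44|x|^2}.
\end{equation}

\noindent
{\it Step 2: A pointwise bound.} Fix $x\in\mathcal B$ and put $\Lambda=e^{|x|^2/100}$. Note that $1\le\Lambda\le\eps^{-0.06}\le\Lambda_0$ and $\eps^2\le e^{-|x|^2/3}$. Let $F(z)=\Pi_\Lambda(x-z)$. It\^o's formula for $(s,z)\mapsto\E F(z+N_s)$ along $M$ yields
\[
d_\Lambda(x)=\frac12\int_I\E_r\,{\rm tr}\big(\overline{q(s)}\,\nabla^2F(M_s+N_s)\big)ds .
\]
We have $|\nabla^2F(z)|\le C\Lambda^4(\1_{\{|z-x|\le1\}}+\Lambda^{-100})$. Use \eqref{q}, \eqref{ball} and the conditional H\"older inequality with exponents $10$ and $10/9$. The result is
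\[
\|d_\Lambda(x)\|_2\le C\eps\Lambda^4\big(e^{-0.39|x|^2}+\eps^3+\Lambda^{-100}\big)\le C\eps e^{-|x|^2/3},
\]
where $\eps^3$ accounts for $\Omega_0^c$. On the other hand, Fourier inversion and Lemma \ref{fourier} give
\[
\|d_{\Lambda_0}(x)-d_\Lambda(x)\|_2\le C\int_{\Lambda\le|\lambda|\le2\Lambda_0}\big\|\hat\mu(\lambda)-e^{-|\lambda|^2/2}\big\|_2\,d\lambda\le C\eps e^{-c\Lambda^\beta}+C\eps^3 .
\]
Thus $\|d_{\Lambda_0}(x)\|_2\le C\eps e^{-|x|^2/3}$ on $\mathcal B$. The integral in \eqref{helsplit} therefore has mean at most $C\eps^2\int e^{-|x|^2/6}dx$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
We may assume $n\eps^2\le1$. Let $h_k,\Sigma_k,\Sigma_k^\infty,Y_k$ be the objects above for $I=[t_{k-1},t_k]$. Define
\[
\xi_k=R^{-H}\Sigma_k^{-1/2}\begin{pmatrix}h_k^{-3/2}\big(G_R(t_k)-G_R(t_{k-1})-h_k\dot G_R(t_{k-1})\big)\\[2pt] h_k^{-1/2}\big(\dot G_R(t_k)-\dot G_R(t_{k-1})\big)\end{pmatrix}.
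\]
Since $G_R(0)=\dot G_R(0)=0$, the vector $\mathbf G_R$ is a deterministic linear function of $\xi=(\xi_1,\dots,\xi_n)$.

We have $\xi_k=Y_k+b_k$, where $b_k$ is the part of the stochastic integral over $[0,t_{k-1}]$. The kernels $h^{-1}(\varphi_{v+h}-\varphi_v-h\dot\varphi_v)$ and $\dot\varphi_{v+h}-\dot\varphi_v$ are bounded by $1$ and vanish outside a set of measure $4h$. So \eqref{bdg} gives
\[
\|b_k\|_2\le CR^{-H}h_k^{H-1/2}\le C\eps .
\]
As $b_k$ is $\F_{t_{k-1}}$-measurable, Proposition \ref{step}, \eqref{gauss} and Lemma \ref{chain} show that
\begin{equation}\label{xi}
\Hel\big({\rm Law}(\xi),\gamma^{\otimes n}\big)\le C\sqrt n\,\eps .
\end{equation}
The $2n$ coordinates of $(Y_1,\dots,Y_n)$ are orthonormal in $L^2(\Omega)$. With $b=(b_1,\dots,b_n)$, Bessel's inequality gives
\[
|{\rm Cov}(\xi)-{\rm Id}|\le2\|b\|_2+\|b\|_2^2\le C\sqrt n\,\eps .
\]
By \eqref{gauss}, we may replace $\gamma^{\otimes n}$ in \eqref{xi} by $\mathcal N(0,{\rm Cov}(\xi))$. Applying the linear map proves \eqref{new}.

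If $(G_R,\dot G_R)$ is replaced by $R^H(\mathcal G,\mathcal G')$, the $\xi_k$ become independent centered Gaussian vectors with covariances $\Sigma_k^{-1/2}\Sigma_k^\infty\Sigma_k^{-1/2}$. So \eqref{new2} follows from \eqref{xi}, \eqref{Sigma} and \eqref{gauss}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Put $a=\kappa t_n^{H+1/2}$. The field $1+a^{-1}(u(t_nt,t_nx)-1)$ solves \eqref{mild} with the noise $t_n^{-H-1/2}W(t_nt,t_nx)$, which has the law of $W$, and with the coefficient $z\mapsto\kappa^{-1}\sigma(1+a(z-1))$. This coefficient takes values in $[1,K/\kappa]$. Apply Theorem \ref{main} with $T=\nu=1$ and radius $R/t_n$.

(ii) Choose Lipschitz functions $\sigma_j$ that converge locally uniformly to $\sigma$ and satisfy \eqref{A} with common constants. Let $u_j$ be the corresponding solutions. By \eqref{mom}, a subsequence of $(u_j,W)$ converges in law, for the locally uniform topology, to some $(u,W)$. The future increments of $W$ remain independent of the past of $(u,W)$.

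By \eqref{mom} and local equicontinuity of the $\sigma_j$, the fields $\sigma_j(u_j)$ have a common modulus of continuity in $L^2(\Omega)$. So Riemann sums approximate the integrals in \eqref{mild} uniformly in $j$, and $(u,W)$ satisfies \eqref{mild}. By uniform integrability, $\eta$ and the covariance of $\mathbf G_R$ also converge. If \eqref{N} holds for $u$, it then holds for $u_j$ with $\nu/2$ when $j$ is large. The bounds pass to the limit because $\Hel$ is jointly lower semicontinuous under weak convergence.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

In this section $\sigma$ is as in part (i) or part (ii) of the theorem, with $\sigma(1)>0$, and constants may depend on $\sigma$. In part (ii) we set $\sigma'(0)=2$. Define
\[
(g,\eta_*,\omega)=\begin{cases}\big(\sigma^2,\ 1,\ R^{-1}\big)&\text{if }H=1/2,\\ \big(\sigma,\ \eta,\ 2R^{-2H}\mathcal K\1_{[-R,R]}\big)&\text{if }H>1/2,\end{cases}
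\]
so that $c/R\le\omega\le C/R$ on $[-R,R]$. Put
\[
Q(s)=R^{-2H}\|\1_{[-R,R]}X_s\|^2_{\HH_0},\qquad L(s)=\int_{-R}^R\omega(y)\,\overline{g(u(s,y))}\,dy .
\]
Use Lemma \ref{bracket}, and apply Lemma \ref{sum} to $\omega\,(g(u)-g(1))$. Uniformly in $s\le T$, and in every $L^p$, we obtain
\begin{equation}\label{Q}
\overline{Q(s)}=\eta_*(s)L(s)+o(\eps),\quad \|L(s)\|_p\le C\eps s^{H+1/2},\quad \|Q(s)\|_p\le C\eta_*^2(s)+o(1).
\end{equation}

We first show that $L$ is correlated with the noise. The relevant quantity is the continuous function $\Upsilon(s)=\E[(g'\sigma)(u(s,0))]$.

\begin{lemma}\label{response}
Suppose that $\Upsilon(s_*)\ne0$. There is $c>0$ such that the following holds for small $\delta$ and large $R$. Let $s_*\in[\tau-\delta,\tau+\delta]\subset[0,T]$, and let $V=W(\phi)$ with $\phi(r,z)=R^{-H}\varphi_{\tau-r}(z)\1_{[\tau-\delta,\tau]}(r)$. Then
\[
{\rm sgn}(\Upsilon(s_*))\,\E[VL(s)]\ge c\,\delta^3\eps\qquad\text{for all }s\in[\tau,\tau+\delta].
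\]
\end{lemma}

\begin{proof}
By \cite[Section 2.1 and Lemma 2.2]{DNZ}, the Malliavin derivative satisfies $\|D_{r,z}u(s,y)\|_p\le C\1_{\mathcal C(s,y)}(r,z)$ and
\[
D_{r,z}u(s,y)=\tfrac12\1_{\mathcal C(s,y)}(r,z)X(r,z)+\tfrac12W\big(\1_{\mathcal C(s,y)}\,\Psi\,D_{r,z}u\big)
\]
for a bounded adapted field $\Psi$. For $r\ge\tau-\delta$, \eqref{bdg} and \eqref{mom} then give
\[
\E[g'(u(s,y))D_{r,z}u(s,y)]=\tfrac12\1_{\mathcal C(s,y)}(r,z)\big(\Upsilon(s)+O(\delta^H)\big).
\]
The chain rule applies to $g$; in part (ii), approximate $|z|$ by $\sqrt{z^2+\alpha}$. Since $\phi\ge0$ and $\mathcal K$ preserves positivity, Gaussian integration by parts yields, for small $\delta$,
\[
{\rm sgn}(\Upsilon(s_*))\,\E[Vg(u(s,y))]\ge c\,\langle\phi,\1_{\mathcal C(s,y)}\rangle_\HH\ge0 .
\]
For $|y|\le R/2$, the inner product is at least $c\eps\int_{\tau-\delta}^\tau(\tau-r)(s-r)\,dr\ge c\eps\delta^3/3$. Now integrate against $\omega$.
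\end{proof}

Next we recover $L$ from the observations. Let $h=T/n$, and let $J\subset[0,T]$ be a closed interval on which $\eta_*>0$. Call an index $k$ admissible if it is odd and $[t_{k-1},t_{k+1}]\subset J$. Choose $N$ admissible indices, with $1\le N\le\eps^{-2}$, and set
\[
\zeta_k=\frac{G_R(t_{k+1})-2G_R(t_k)+G_R(t_{k-1})}{\eta_*(t_k)R^Hh^{3/2}},\qquad S=\frac1N\sum_k\overline{\zeta_k^2}.
\]
Then $S$ is a function of $\mathbf G_R$. Let $S^*$ be the same function of $\mathbf Z_R$.

\begin{lemma}\label{qv}
As $n\wedge R\to\infty$, we have, in every $L^p$,
\[
S=\int_JL(s)w(s)\,ds+\mathcal M+o(\eps).
\]
Here $w\ge0$ is deterministic, $c/\max_J\eta_*\le\int w\le C/\min_J\eta_*$, and
\[
\E[\mathcal M|\F_{\min J}]=0,\qquad\|\mathcal M\|_p+\|S^*\|_p\le CN^{-1/2}.
\]
The constants do not depend on $J$. The remainder, and how large $n$ and $R$ must be, depend on $J$ only through $\min_J\eta_*$.
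\end{lemma}

\begin{proof}
Write $\zeta_k=\zeta_k^0+b_k+e_k$, where
\[
\zeta_k^0=\frac1{\eta_*(t_k)R^Hh^{3/2}}\int_{t_{k-1}}^{t_{k+1}}\int_{-R}^R(h-|s-t_k|)X(s,y)\,W(ds,dy)
\]
and $b_k$ is the part of the integral defining $\zeta_k$ over $[0,t_{k-1}]$. Before normalization, the kernels of $b_k$ and $e_k$ are $O(h)$, and at each time they vanish outside a set of measure $8h$. So \eqref{bdg} gives $\|b_k\|_p=O(\eps)$ and $\|e_k\|_p=O((h/R)^H)=o(\eps)$.

The bracket of $\zeta_k^0$ is $\int w_kQ$, with $w_k(s)=\eta_*^{-2}(t_k)h^{-3}(h-|s-t_k|)_+^2$. By \eqref{Q} and the continuity of $\eta_*$, we have $\|\zeta_k^0\|_p\le C$. Hence
\[
\zeta_k^2=\int w_kQ+m_k+o(\eps),\qquad m_k=(\zeta_k^0)^2-\int w_kQ+2b_k\zeta_k^0 .
\]
For odd $k$, the $m_k$ are martingale differences, bounded in $L^p$. Take $\mathcal M=N^{-1}\sum m_k$ and $w=N^{-1}\eta_*\sum w_k$. The claims about $S$ follow from \eqref{Q} and Burkholder's inequality.

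Finally, the $\zeta_k^0$ are orthogonal, so
\[
|{\rm Cov}((\zeta_k)_k)|\le C\sqrt N+2\sum_k\|b_k+e_k\|_2^2\le C\sqrt N ,
\]
where we used $N\eps^2\le\sqrt N\eps$. Thus $\|S^*\|_2=\sqrt2N^{-1}|{\rm Cov}((\zeta_k)_k)|\le CN^{-1/2}$. Gaussian hypercontractivity gives the other moments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
{\it Part (i).} Here $\Upsilon(0)=g'(1)\sigma(1)\ne0$. Let $\delta_0\le(T\wedge\ell_0)/4$ be small. For large $n$ there is a grid point $\delta\in[\delta_0,2\delta_0]$. Apply Lemma \ref{response} with $s_*=0$ and $\tau=\delta$, and put $U=R^{-H}G_R(\delta)/\sigma(1)$. By \eqref{bdg} and \eqref{mom}, $\|U-V\|_2\le C\delta^{H+2}$. By \eqref{Q}, it follows that
\[
|\E[(U-V)L(s)]|\le C\delta^{7/2}\eps,\qquad s\in J:=[\delta,2\delta].
\]
So we can fix $\delta_0$ such that the conclusion of Lemma \ref{response} holds with $U$ in place of $V$.

Take as many admissible indices as the constraint $N\le\eps^{-2}$ allows. Then $\alpha:=\sqrt N\eps$ is comparable to $\min(1,\sqrt n\,\eps)$. Let $P$ and $P^*$ be the laws of the coordinates of $\mathbf G_R$ and $\mathbf Z_R$ with $t_k\le2\delta$. The statistic $\Psi=\sqrt N\,US$ is an odd function of these coordinates. For large $n$ and $R$, Lemma \ref{qv} gives
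\[
\Big|\int\Psi\,dP\Big|\ge c\alpha,\qquad\int\Psi\,dP^*=0,\qquad\int\Psi^4\,d(P+P^*)\le C .
\]
Since $\eta\ge c$ on $[0,2\delta]$, Theorem \ref{main} gives $\Hel(P,P^*)\le C\alpha$. Split the integral at $|\Psi|=A$ and apply the Cauchy--Schwarz inequality on $\{|\Psi|>A\}$. This yields
\begin{align*}
c\alpha&\le2A\,\TV(P,P^*)+\Hel(P,P^*)\Big(2\int_{|\Psi|>A}\Psi^2\,d(P+P^*)\Big)^{1/2}\\
&\le2A\,\TV(P,P^*)+C\alpha/A .
\end{align*}
Taking $A$ to be a large constant proves (i).

\medskip\noindent
{\it Part (ii).} Here $\eta(s)=2-\E|u(s,0)|$. Fix $s_0>0$ such that $\eta\ge1/2$ on $[0,s_0]$. For large $s$, the variable
\[
\E[u(s,0)|\F_{s_0}]-1=\tfrac12W\big(\1_{[0,s_0]}\1_{\mathcal C(s,0)}X\big)
\]
has $L^2$ norm at least $cs^H$, by the isometry and Jensen's inequality. Its $L^4$ norm is at most $Cs^H$. So its $L^1$ norm is at least $cs^H$, and $\eta(s)\to-\infty$.

Let $T$ be the first zero of $\eta$. Then $\E u(T,0)=1$ and $\E|u(T,0)|=2$, so the positive and negative parts of $u(T,0)$ have means $3/2$ and $1/2$. Since $(\sigma'\sigma)(z)=z_+-9z_-$, we find $\Upsilon(T)=-3$. Apply Lemma \ref{response} with $s_*=T$, a fixed small $\delta$, and $\tau=T-\delta$.

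Let $\alpha\in(0,1]$, $v\in(0,\delta)$, $n=\lfloor\alpha\eps^{-2}\rfloor$ and $J=[T-v,T-v/2]$. Use all admissible indices, so that $N\ge cvn$ for large $R$. The constants below do not depend on $\alpha$ or $v$. By \eqref{mom}, $0<\eta\le Cv^H$ on $J$. Hence $A:=\int w\ge cv^{-H}$.

By Lemma \ref{response} and \eqref{Q}, the variable $\Xi=\int_JLw$ satisfies $\|\Xi\|_2\ge cA\eps$ and $\|\Xi\|_4\le CA\eps$. The Paley--Zygmund inequality gives $P(|\Xi|\ge2c_1A\eps)\ge c_1$ for some $c_1>0$. On the other hand,
\[
\frac{\|\mathcal M\|_2+\|S^*\|_2}{A\eps}\le C\alpha^{-1/2}v^{H-1/2}.
\]
As $H>1/2$, this is as small as we wish when $v$ is small in terms of $\alpha$. For such a $v$ and all large $R$,
\[
P(|S|\ge c_1A\eps)\ge3c_1/4,\qquad P(|S^*|\ge c_1A\eps)\le c_1/4 .
\]
Thus, for every $\alpha\in(0,1]$, we have $\TV(\mathbf G_R,\mathbf Z_R)\ge c_1/2$ once $R$ is large. Letting $\alpha$ tend to zero slowly enough with $R$ proves (ii).
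\end{proof}

\section{Appendix: Proof of Lemma \ref{high}}

Shortly before time $t$, we locate a small region where $u$ stays near $1$, and we place many boxes in it. The idea of trading an error on a short final time interval for Fourier decay goes back to \cite{FP}.

\medskip\noindent
{\it Step 1: Reduction to one frequency band.} Let $\chi:\R\to[0,1]$ be Lipschitz, equal to $1$ on $[-\kappa/4,\kappa/4]$ and to $0$ outside $(-\kappa/2,\kappa/2)$. Put
\[
\chi_s=\chi\Big(\frac1R\int_{-R/2}^{R/2}(u(s,x)-1)\,dx\Big),\qquad\mu'(A)=\E_r[\chi_t\1_A(Y)].
\]
By Lemma \ref{sum} and Chebyshev's inequality, $\E\|\mu-\mu'\|_{\rm var}\le C\eps^2$. Let $P_\Lambda=\Pi_{2\Lambda}-\Pi_\Lambda$. In the sense of distributions, $\mu'-\mu'*\Pi_{\Lambda_0}=\sum_{l\ge0}\mu'*P_{2^l\Lambda_0}$. Since $\Lambda_0^{-1/16}=R^{-1}\le\eps^2$, it suffices to prove
\begin{equation}\label{band}
\E\|\mu'*P_\Lambda\|_{L^1(\R^2)}\le C\Lambda^{-1/16},\qquad\Lambda\ge\Lambda_0 .
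\end{equation}

\noindent
{\it Step 2: Truncation.} Put $w=\Lambda^{-1/8}$ and $\tau=r\vee(t-w)$. By \eqref{mom}, $\E|\chi_t-\chi_\tau|\le Cw^{1/2}$. Consider the intervals $J_l=[lw,(l+1)w]$ that meet $[-R/2,R/2]$. There are at most $Cw^{-2}$ of them. On $\{\chi_\tau>0\}$, one of them contains a point $x$ with $|u(\tau,x)-1|\le\kappa/2$. Let $A_l\in\F_\tau$ be the event that $J_l$ is the first such interval.

Let $\pi$ be the projection of $\R$ onto $[1-\kappa,1+\kappa]$. Define $Y^l$ like $Y$, but with the integrand $X$ replaced by $\sigma(\pi(u))$ on $[\tau,t]\times J_l$. The field $u$ itself is not changed. If $A_l$ occurs and the oscillation of $u$ on this rectangle is at most $\kappa/4$, the two integrands coincide, so $Y^l=Y$. By \eqref{osc}, the measure
\[
\mu''(A)=\sum_l\E_r\big[\chi_\tau\1_{A_l}\1_A(Y^l)\big]
\]
therefore satisfies
\begin{equation}\label{trunc}
\E\|\mu'-\mu''\|_{\rm var}\le Cw^{1/2}=C\Lambda^{-1/16}.
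\end{equation}

\noindent
{\it Step 3: Fourier decay.} Let $\Lambda\le|\lambda|\le4\Lambda$. By \eqref{f} and $R\le\Lambda^{1/16}$,
\[
\theta(w^2)\ge c\Lambda w^5/R\ge c\Lambda^{5/16}.
\]
So there is $\ell\le w^2$ for which $\theta(\ell)$ equals a small constant $\theta_1$. Then $t-\delta\ge\tau$. Place $m\ge c/w$ boxes $B_j$ in $[\tau,t]\times J_l$, with spacing $12\ell$, and take $g$ a positive multiple of $f$. The new integrand at $(s,y)$ still depends only on the noise in $\mathcal C(s,y)$. So \eqref{factor} holds for $Y^l$, with $\Theta_j$ and $\rho_j$ formed from this integrand.

On the boxes, the integrand takes values in $[\kappa,K(2+\kappa)]$. The conditional Burkholder inequality and \eqref{cov} therefore give, almost surely,
\[
\E[\Theta_j^4|\F_{t-\delta}]\le C\theta_1^4,\qquad\E[\Theta_jZ_j|\F_{t-\delta}]\ge c_0\kappa\theta_1 .
\]
As in \eqref{cos}, it follows that $\E[\rho_j^2|\F_{t-\delta}]\le1-c$ when $\theta_1$ is small. Given $\F_{t-\delta}$, the variable $\rho_j$ is a function of $W'$ on $[t-\delta,t]\times[y_j-3\ell,y_j+3\ell]$, and this part of $W'$ is independent of $\F_{t-\delta}$. So Lemma \ref{holder} applies conditionally and gives
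\[
\big|\E[e^{i\lambda\cdot Y^l}|\F_{t-\delta}]\big|\le\exp(-cm^{2-2H}).
\]
The events $A_l$ are disjoint, and $\chi_\tau\1_{A_l}$ is $\F_{t-\delta}$-measurable. Hence $|\widehat{\mu''}(\lambda)|\le\exp(-c\Lambda^{(1-H)/4})$ on the support of $\widehat{P_\Lambda}$. By Fourier inversion,
\[
\int_{|x|\le2\Lambda}|\mu''*P_\Lambda|\,dx\le C\Lambda^4\exp\big(-c\Lambda^{(1-H)/4}\big).
\]
Finally, since $\E|Y|^2=2$,
\[
\E\int_{|x|>2\Lambda}|\mu'*P_\Lambda|\,dx\le CP(|Y|>\Lambda)+\int_{|x|>\Lambda}|P_\Lambda|\,dx\le C\Lambda^{-2}.
\]
These two bounds and \eqref{trunc} prove \eqref{band}. \qed

\end{document}
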